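# Raptor Codes under Maximum Likelihood Decoding: Matching Bounds, Error Exponent and Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the failure probability of $q$-ary Raptor codes under maximum likelihood (ML) decoding. The known union bound can exceed this probability by an exponential factor. First, finite length upper and lower bounds are derived for an arbitrary outer code. For binary codes they agree up to a polynomial factor, for every degree distribution. For larger fields the same holds up to an additive term due to codewords of very high weight. Next, the exact error exponent is obtained for linear random outer codes, for every field, degree distribution and positive overhead. Finally, the exact ML threshold is determined for outer codes with linear minimum distance.

## 1 Introduction

A Raptor code [1] concatenates an outer block code with an inner Luby transform (LT) code. At the block lengths used in practice it is decoded by an ML algorithm, and its main figure of merit is the probability of decoding failure $\mathsf P_{\mathsf F}$. Lázaro [2, Theorems 1–3] proved that, for any outer code with weight enumerator $A_l$ and $m$ received symbols,
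$$\mathsf P_{\mathsf F}\le\sum_{l\ge1}U_l,\qquad U_l=\frac{A_l\,\pi_l^m}{q-1},\tag{1}$$
where $\pi_l$ is the probability that an output symbol is zero when the intermediate word has weight $l$. Lázaro, Liva, Bauch and Paolini [3] added Bonferroni and Dawson–Sankoff lower bounds. From (1) they also derived a lower bound on the error exponent and an upper bound on the ML threshold, and they noted that the latter may not be tight.

In this paper we replace these estimates by matching ones. The method is to compare the LT code with a mixture of degree-one symbols and dense random checks. The same comparison bounds $\mathsf P_{\mathsf F}$ from both sides.

Section 2 fixes the notation. Section 3 contains the finite length bounds (Theorems 1–3). Section 4 gives the exact error exponent for linear random outer codes (Theorem 4) and shows that the threshold obtained from (1) can be strictly too large. Section 5 gives the exact threshold for general outer codes (Theorem 5). Section 6 concludes, and two proofs are deferred to the Appendix.

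## 2 Background

### 2.1 Raptor Codes

Let $\mathcal C\subseteq\mathbb F_q^h$ be an outer code of dimension $k$. Let $\Omega(x)=\sum_{d=1}^{d_{\max}}\Omega_dx^d$ be a fixed degree distribution, with mean $\bar\Omega$. Each output symbol is the inner product of the intermediate word with an independent random vector $g$. This vector is generated by drawing $d$ from $\Omega$, and then $d$ distinct positions and $d$ nonzero coefficients uniformly.

The receiver collects $m$ symbols. A codeword *survives* if it is orthogonal to all $m$ vectors. The survivors form a subcode $K$, and ML decoding fails if and only if $K\ne\{0\}$.

We write $|v|$ for the weight of $v$ and $A_l(K)$ for the number of words of weight $l$ in $K$. For $l\ge1$ let
$$P_l=\mathbb E\,\frac{A_l(K)}{|K|-1},$$
with the ratio read as zero for $K=\{0\}$. Then $\mathsf P_{\mathsf F}=\sum_lP_l$ and $P_l\le U_l$. The support weight enumerator $A_w^{(j)}$ counts the $j$-dimensional subcodes of $\mathcal C$ whose support has size $w$. We write $[y]_+=\max\{y,0\}$.

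Several statements assume that $h$ is large and that, for a fixed $\theta>0$,
$$\theta h\le k\le m\le h/\theta.\tag{2}$$
In those statements $C$ denotes a constant depending only on $q$, $\Omega$ and $\theta$.

### 2.2 Light and Heavy Words

Let $x_l=1-\frac{ql}{(q-1)h}$. A weight $l$, or a word of that weight, is *light* if $x_l\ge0$ and *heavy* otherwise. Let $t$ be the least integer with $q^t>qh$, so that $q^t\le q^2h$. The next lemma is a form of Plotkin's averaging argument.

**Lemma 1.** *A subspace $K$ of dimension at least $t$ contains a nonzero light word. If a subspace contains such a word, then at least a fraction $1/(2qh)$ of its nonzero words are light.*

*Proof.* Each coordinate is nonzero in a fraction $0$ or $1-1/q$ of the words of $K$, so $\sum_{v\in K}x_{|v|}\ge0$. Heavy weights have $x_l\le-1/((q-1)h)$, and light weights have $x_l\le1$. Hence the number $n$ of light words, including zero, is at least $|K|/(qh)$. If $|K|>qh$ then $n\ge2$, and if $n\ge2$ then $n-1\ge n/2$. ∎

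Let $\mathsf P_{\mathsf L}$ be the probability that a nonzero light word survives. By Lemma 1,
$$\Pr\{\dim K\ge t\}\le\mathsf P_{\mathsf L}\le2qh\sum_{l\text{ light}}P_l.\tag{3}$$

### 2.3 Sampling with Replacement

In the *replacement model*, marked by $\circ$, the $d$ positions are drawn independently and $g$ is the sum of the $d$ scaled unit vectors. For a word $v$ of weight $l$, a nontrivial additive character has mean $x_l$ on each summand of $g\cdot v$. Therefore
$$\pi_l^\circ=\frac1q+\frac{q-1}q\,\Omega(x_l).$$
The two models can be coupled so that each vector differs with probability at most $p=O(1/h)$.

**Lemma 2.** *Under (2), we have $q^{k-m}\le q^2h\,\mathsf P_{\mathsf L}^\circ$ and $\mathsf P_{\mathsf F}^\circ/C\le\mathsf P_{\mathsf F}\le C\,\mathsf P_{\mathsf F}^\circ$.*

*Proof.* See the Appendix. ∎

## 3 Performance under ML Decoding

In [4] the union bound was derived for LT codes over $\mathbb F_q$. In [5] bounds were given for Raptor codes with a particular random outer code. The bounds of [2,3] apply to every outer code and use the first two moments of $|K|$. Support weights have been used to analyze block codes on the erasure channel, for instance in [6].

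Our argument is a form of the interpolation method, developed for diluted spin systems in [7] and for sparse graph codes in [8]. Here it is applied to the failure probability itself, at a fixed number of symbols. Weighting each survivor by $1/(|K|-1)$, as in de Caen's inequality [9], turns the resulting lower bound into an upper bound.

### 3.1 Check Laws

A *check law* $\mathsf T$ is a real measure on $\mathbb F_q^h$ that is nonnegative except possibly at $0$. It acts on functions of subcodes of $\mathcal C$ by
$$(\mathsf TF)(K)=\sum_g\mathsf T(g)\,F(K\cap g^\perp).$$
Let $\mathsf T[L]$ be the mass of $L^\perp$, and let $\mathsf T[v]$ be the mass of $v^\perp$.

The functions $e_L(K)=1\{L\subseteq K\}$ form a basis, and $\mathsf Te_L=\mathsf T[L]e_L$. For any function $\varphi$ we may therefore define $\varphi(\mathsf T)$ by $\varphi(\mathsf T)e_L=\varphi(\mathsf T[L])e_L$. Angle brackets denote evaluation at $\mathcal C$. We use
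$$\varphi_m(w)=[w]_+^m,\qquad F_n(K)=1\{\dim K\ge n\}.$$

Let $\mathsf R$ be the law of the LT vector, so that $\mathbb EF(K)=\langle\varphi_m(\mathsf R)F\rangle$. Let $\mathsf I$ be the unit mass at $0$, let $\mathsf P$ be uniform on the unit vectors, and let $\mathsf D$ be uniform on $\mathbb F_q^h$.

All check laws are diagonal in the same basis. For $\mathsf T_s=(1-s)\mathsf R+s\mathsf T$ and continuously differentiable $\varphi$, this gives
$$\frac{d}{ds}\varphi(\mathsf T_s)=\varphi'(\mathsf T_s)(\mathsf T-\mathsf R).\tag{4}$$

The next lemma is an instance of a classical positivity property of matrix functions; compare [10].

**Lemma 3.** *Let $K$ have codimension $j$ in $\mathcal C$. The coefficient of $F(K)$ in $\langle\varphi(\mathsf T)F\rangle$ is nonnegative if $\varphi^{(j)}$ is continuous and nonnegative. It is also nonnegative if $\varphi=\varphi_n$ with $n\ge\max\{j,1\}$.*

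*Proof.* The matrix of $\mathsf T$ has diagonal entries $\mathsf T[K]$. Its other nonzero entries $\mathsf T(K,K')$ are positive and lead from $K$ to a hyperplane $K'$ of $K$. Expanding powers of this matrix shows that, for a polynomial $\varphi$, the coefficient is
$$\sum_{\mathcal C=K_0\supset\dots\supset K_j=K}\varphi\big[\mathsf T[K_0],\dots,\mathsf T[K_j]\big]\prod_{i=1}^j\mathsf T(K_{i-1},K_i),\tag{5}$$
where $\varphi[\cdots]$ is the divided difference. By the Hermite–Genocchi formula, the divided difference is an integral of $\varphi^{(j)}$ over a simplex. Polynomial approximation extends (5) to $\varphi\in C^j$, which proves the first claim. The second follows because $\varphi_n$ is the pointwise limit of its mollifications, whose $j$-th derivatives are nonnegative. ∎

**Lemma 4.** *Let $\mathsf T$ be a check law of total mass one and let $m\ge\max\{k,2\}$. Define*
$$\Delta=\frac1{q-1}\sum_{v\in\mathcal C\setminus\{0\}}\big[\varphi_m(\mathsf T[v])-\mathsf R[v]^m\big]_+,\qquad Z=\{v\ne0:\mathsf T[v]=\mathsf R[v]\}.$$
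*Then, for every $n\ge1$,*
$$\langle\varphi_m(\mathsf T)F_n\rangle\le\Pr\{\dim K\ge n\}+\Delta,\qquad\langle\varphi_m(\mathsf T)F_1\rangle\ge\mathbb E\,\frac{|K\cap Z|}{|K|-1}-\Delta.$$

*Proof.* By Lemma 3, both $\varphi_m(\mathsf T)$ and $\varphi_m'(\mathsf T_s)=m\varphi_{m-1}(\mathsf T_s)$ give nonnegative weight to every nonzero subcode. All the functions used below vanish at the zero subcode. Let
$$Y(K)=\frac1{q-1}\sum_{v\in K}\big[\mathsf T[v]-\mathsf R[v]\big]_+.$$
Since $1\{v\in K\}$ is an eigenfunction, $\int_0^1\langle\varphi_m'(\mathsf T_s)Y\rangle\,ds=\Delta$.

A vector outside $K^\perp$ is orthogonal to a fraction $1/q$ of $K$. Hence $\sum_{v\in K}\mathsf T[v]=|K|\big(\mathsf T[K]+(1-\mathsf T[K])/q\big)$, and likewise for $\mathsf R$. Subtracting the two identities gives
$$\mathsf T[K]-\mathsf R[K]\le q^{1-\dim K}\,Y(K).\tag{6}$$

The function $(\mathsf T-\mathsf R)F_n$ equals $\mathsf T[K]-\mathsf R[K]$ if $\dim K=n$, and is zero otherwise. It is therefore at most $Y$, and integrating (4) gives the first inequality.

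Now let $f(K)=|K\cap Z|/(|K|-1)$. If $\dim K\le1$, then $(\mathsf T-\mathsf R)f(K)=0$. Let $\dim K=j\ge2$ and $v\in K\cap Z$. The law $\mathsf T$ preserves $K$ with weight $\mathsf T[K]$, and passes to a hyperplane containing $v$ with weight $\mathsf T[v]-\mathsf T[K]$. The same holds for $\mathsf R$, and $\mathsf T[v]=\mathsf R[v]$. Using (6),
$$(\mathsf T-\mathsf R)f(K)=|K\cap Z|\,\big(\mathsf R[K]-\mathsf T[K]\big)\Big(\frac1{q^{j-1}-1}-\frac1{q^j-1}\Big)\ge-\frac{q-1}{q^{j-1}-1}Y(K)\ge-Y(K).$$
Integrating (4) gives $\langle\varphi_m(\mathsf T)f\rangle\ge\mathbb Ef(K)-\Delta$. Finally, $f\le F_1$. ∎

### 3.2 Upper and Lower Bounds on the Error Probability

For $a,\kappa\ge0$ define
$$B(a,\kappa)=\sum_{j=1}^k(-1)^{j-1}q^{\binom j2}\sum_wA_w^{(j)}\Big[1-\frac{aw}h-\kappa(1-q^{-j})\Big]_+^m.$$

**Theorem 1.** *Let $m\ge\max\{k,2\}$, and let*
$$\tau_l=1-\frac{al}h-\kappa\Big(1-\frac1q\Big),\qquad\Delta=\frac1{q-1}\sum_{l\ge1}A_l\big[\varphi_m(\tau_l)-\pi_l^m\big]_+.$$
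*For every outer code, in either sampling model,*
$$\sum_{l:\,\tau_l=\pi_l}P_l-\Delta\ \le\ B(a,\kappa)\ \le\ \mathsf P_{\mathsf F}+\Delta.$$

*Proof.* Take $\mathsf T=(1-a-\kappa)\mathsf I+a\mathsf P+\kappa\mathsf D$. A subcode of dimension $j$ and support size $w$ has $\mathsf T[L]=1-aw/h-\kappa(1-q^{-j})$. The $q$-binomial theorem gives
$$F_1=\sum_{L\ne\{0\}}(-1)^{\dim L-1}q^{\binom{\dim L}2}e_L.$$
Thus $B(a,\kappa)=\langle\varphi_m(\mathsf T)F_1\rangle$, and Lemma 4 applies. ∎

**Remark 1.** Suppose that the line $\tau$ lies below the sequence $\pi$ and touches it at $l$. Then $\Delta=0$, and the term $U_l$ in (1) may be replaced by $\min\{U_l,B(a,\kappa)\}$. The new term never exceeds $\mathsf P_{\mathsf F}$.

We now choose the lines from the tangents of $\Omega$. For $x\in[0,1]$ let
$$a_x=\Omega'(x),\qquad\kappa_x=1-\Omega(x)-(1-x)\Omega'(x),\qquad B^*=\max_{0\le x\le1}B(a_x,\kappa_x).$$
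Convexity of $\Omega$ on $[0,1]$ gives $0\le\kappa_x\le1$ and $a_x+\kappa_x\ge1$. The tangent at $x$ is $\ell_x(y)=1-\kappa_x-a_x(1-y)$. It satisfies $\ell_x\le\Omega$ on $[0,1]$, and $\ell_x(y)\le0$ for $y\le0$.

**Theorem 2.** *Under (2), every outer code satisfies*
$$\frac{B^*}{Ch}\le\mathsf P_{\mathsf F}\le C\Big(h^2B^*+\sum_{l\text{ heavy}}U_l\Big).$$
*The last sum may be omitted if $\Omega\le0$ on $[-1/(q-1),0]$.*

*Proof.* By Lemma 2 it suffices to bound $\mathsf P_{\mathsf F}^\circ$. For the parameters $(a_x,\kappa_x)$ we have $\tau_l=\frac1q+\frac{q-1}q\ell_x(x_l)$. Hence $\tau_l>\pi_l^\circ$ is possible only when $\tau_l\le1/q$, so $\Delta\le q^{k-m}$. Theorem 1 gives
$$B^*\le\mathsf P_{\mathsf F}^\circ+q^{k-m},\qquad P_l^\circ\le B(a_{x_l},\kappa_{x_l})+q^{k-m}\quad(l\text{ light}).\tag{7}$$
The first inequality and Lemma 2 prove the lower bound.

For $x=0$, the check law is the probability measure $\Omega_1\mathsf P+(1-\Omega_1)\mathsf D$. Under this law a light word passes each check with probability at least $1/q$. The proof of the first part of Lemma 2 therefore gives $q^{k-m}\le q^2hB^*$. Consequently,
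$$\sum_{l\text{ light}}P_l^\circ\le Ch^2B^*.\tag{8}$$

For heavy $l$, the inequality $\pi_l^\circ\le\pi_l+p$ gives $(\pi_l^\circ)^m\le C(\pi_l^m+q^{-m})$. Under the additional hypothesis we even have $\pi_l^\circ\le1/q$. The union bound on the heavy weights completes the proof. ∎

For $q=2$ the heavy words can be handled without any hypothesis on $\Omega$. Fix a coordinate $i$ and a heavy weight $l$ with $\Omega(x_l)>0$. Put
$$\xi=-x_l,\qquad\rho=\frac{\Omega(-\xi)}{\Omega(\xi)}\in(0,1],\qquad a=\rho a_\xi,\qquad\kappa=1-\rho+\rho\kappa_\xi.$$
Let $Z_{l,i}$ be the set of codewords of weight $l$ with $v_i=1$. Let $s_i(L)$ count the coordinates $i'$ such that $v_{i'}\ne v_i$ for some $v\in L$. Using Gaussian binomial coefficients, define $c_1,c_2,\dots$ by $\sum_{d=1}^n\binom{n-1}{d-1}_2c_d=1\{n\le t\}$ for $n\ge1$. Set
$$D_{l,i}=\sum_{\{0\}\ne L\subseteq\mathcal C}c_{\dim L}\,|L\cap Z_{l,i}|\Big[1-\frac{a\,s_i(L)}h-\kappa(1-2^{-\dim L})\Big]_+^m.$$
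Since $c_1=1$ and $c_2=\dots=c_t=0$, this is a union bound term corrected by subcodes of dimension above $t$.

**Theorem 3.** *Let $q=2$, and let $M$ be the maximum of $B^*$ and all the $D_{l,i}$. Under (2), for every outer code and every $\Omega$,*
$$\frac M{Ch^3}\le\mathsf P_{\mathsf F}\le Ch^7M.$$

*Proof.* See the Appendix. ∎

### 3.3 Bounds for the Asymptotic Analysis

Two further consequences of Lemma 3 are needed. Let $W(\lambda)$ be the probability that a nonzero codeword survives a Poisson$(\lambda a)$ number of checks from $\mathsf P$ and an independent Poisson$(\lambda\kappa)$ number from $\mathsf D$.

**Lemma 5.** *For $m\ge k$ and $\lambda>0$, we have $B(a,\kappa)\le m!\,\lambda^{-m}e^\lambda\,W(\lambda)$.*

*Proof.* The derivatives of $m!\lambda^{-m}e^{\lambda w}-\varphi_m(w)$ of order at most $m-1$ are continuous and nonnegative. Apply Lemma 3 with the law $\mathsf T$ of Theorem 1, and use $e^{\lambda(\mathsf T-\mathsf I)}=e^{\lambda a(\mathsf P-\mathsf I)}e^{\lambda\kappa(\mathsf D-\mathsf I)}$. ∎

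**Lemma 6.** *Let $x\in[0,1]$ and $\mathsf A=(1-a_x-\kappa_x)\mathsf I+a_x\mathsf P$. Let $1\le n\le k$, and suppose that $\varphi^{(k-n+1)}$ is continuous and nonnegative. Then*
$$\langle\varphi(\mathsf R^\circ)F_n\rangle\ge\sum_{b=0}^{k-n}\frac{\kappa_x^b}{b!}\langle\varphi^{(b)}(\mathsf A)F_{n+b}\rangle.$$

*Proof.* Let $\mathsf A_s=(1-s)\mathsf R^\circ+s\mathsf A$ and $\Phi(s)=\sum_b\frac{(s\kappa_x)^b}{b!}\langle\varphi^{(b)}(\mathsf A_s)F_{n+b}\rangle$. By (4),
$$\Phi'(s)=\sum_b\frac{(s\kappa_x)^b}{b!}\Big\langle\varphi^{(b+1)}(\mathsf A_s)\big((\mathsf A-\mathsf R^\circ)F_{n+b}+\kappa_xF_{n+b+1}\big)\Big\rangle.$$
Since $\mathsf A$ has mass $1-\kappa_x$, the inner function vanishes unless $\dim K=n+b$. In that case it equals $\ell_x(y)-\mathsf R^\circ[K]$, where $y$ is the fraction of coordinates on which $K$ vanishes. We have $\mathsf R^\circ[K]\ge\Omega(y)\ge\ell_x(y)$. Lemma 3 gives $\Phi'\le0$, so $\Phi(0)\ge\Phi(1)$. ∎

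## 4 Random Outer Codes from the Linear Parity-Check Ensemble

In this section the outer code has a uniformly random $(h-k)\times h$ parity-check matrix, and $\bar{\mathsf P}_{\mathsf F}$ is the average failure probability. Lower bounds on error exponents were derived from union bounds in [3] and, in the fixed-rate setting, in [11]. In [12] error exponents of low-density parity-check codes were computed by the heuristic cavity method. The parameter $Q$ below plays the role of $q^\varrho$ in Gallager's bound [13], with $0\le\varrho\le1$.

For $\mu>0$ define
$$\Lambda(x,Q)=\min_{\gamma>0}\Big\{\ln\big(1+(Q-1)e^{-\gamma a_x}\big)-\gamma\kappa_x\Big(1-\frac1Q\Big)+\gamma-\mu-\mu\ln\frac\gamma\mu\Big\}.\tag{9}$$

**Theorem 4.** *Let $k/h\to r\in(0,1)$ and $m/h\to\mu>r$. For every $q$ and every $\Omega$,*
$$\lim_{h\to\infty}-\frac1h\ln\bar{\mathsf P}_{\mathsf F}=E:=-\max_{0\le x\le1}\ \min_{1\le Q\le q}\big\{\Lambda(x,Q)-(1-r)\ln Q\big\}.$$

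*Proof.* For $1\le Q\le q$, the objective in (9) is strictly convex in $\gamma$ and is at least $\gamma/q-\mu-\mu\ln(\gamma/\mu)$. Its minimizer is thus unique and continuous in $(x,Q,\mu)$. Hence $\Lambda$ is continuous, and it is continuously differentiable in $Q$.

The outer code has dimension above $m$ with probability at most $q^{-k(m-k)}$, which is negligible. By Lemma 2 we may work in the replacement model. Let $V\subseteq\mathbb F_q^h$ be the space orthogonal to the $m$ LT vectors.

*Upper bound.* Given $V$ and a failure, a uniform nonzero survivor is uniform on $V\setminus\{0\}$, by invariance of the ensemble. Use Lemma 1 if $|V|>qh$, and the union bound otherwise. This gives
$$\bar{\mathsf P}_{\mathsf F}^\circ\le2qh\sum_{l\text{ light}}\bar P_l^\circ+qh\,q^{k-h}.$$

Apply (7), and then Lemma 5 with $\lambda=\gamma h$. The checks from $\mathsf P$ leave $n\sim\mathrm{Bin}(h,e^{-\gamma a_x})$ coordinates untouched, and there are $b\sim\mathrm{Poisson}(\gamma h\kappa_x)$ checks from $\mathsf D$. Given $n$ and $b$, the average failure probability is at most
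$$\min\{1,q^{n-b-(h-k)}\}\le Q^{n-b-(h-k)}.$$
We take expectations and optimize $\gamma$ and $Q$ separately for each $x_l$. Since $\mathbb E|\mathcal C|\le q^k+1$, we obtain
$$\bar{\mathsf P}_{\mathsf F}^\circ\le e^{o(h)}\big(e^{-hE}+q^{k-h}+q^{k-m}\big).$$
Now $\Lambda(1,Q)\ge0$, and Jensen's inequality gives $\Lambda(0,Q)\ge(1-\mu)\ln Q$. Hence $E\le\min\{1-r,\mu-r\}\ln q$, so the first term dominates.

*Lower bound.* By continuity it suffices to treat each $x\in(0,1)$. We drop $x$ from the notation and put $\alpha=1-a-\kappa$. For given $Q$, let $\gamma$ be the minimizer in (9), and put
$$z=e^{\gamma a},\qquad u=\frac Q{z-1+Q},\qquad\beta=\frac{\gamma\kappa}Q,\qquad\nu(Q)=Q\,\partial_Q\Lambda=u-\beta.$$
Suppose first that $\nu>\nu_0:=[1-\mu]_+$, so that $\chi:=\mu-1+\nu>0$. Take
$$i=\lfloor(1-u)h\rfloor,\qquad b=\lfloor\beta h\rfloor,\qquad n=h-i-b,\qquad X=m-i-b.$$

Apply Lemma 6 to the code $\mathbb F_q^h$ with $\varphi=\varphi_m$; this is allowed because $X\ge2$ for large $h$. All terms are nonnegative by Lemma 3. We keep the term $b$ and the $\binom hi$ coordinate subspaces of codimension $i$. For each of these, (5) consists of $i!$ chains with the equally spaced nodes $\alpha+ja/h$, $0\le j\le i$. Writing the resulting finite difference as an integral,
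$$\Pr\{\dim V\ge n\}\ge\binom hi\frac{m!\,\kappa^b}{b!\,X!\,h^i}\int_{[0,a]^i}\Big[\alpha+\frac1h\sum_jw_j\Big]_+^X\,dw.$$

Change measure to independent $w_j$ with density $\gamma e^{\gamma w}/(z-1)$ on $[0,a]$. Stationarity of (9) in $\gamma$ reads
$$\frac{\gamma az}{z-1+Q}+\gamma\alpha+\beta=\mu,$$
which is equivalent to $\alpha+(1-u)\mathbb Ew_1=\chi/\gamma$. By the law of large numbers, the integral is at least
$$\Big(\frac{z-1}\gamma\Big)^i\Big(\frac\chi\gamma\Big)^Xe^{-h(\chi-\gamma\alpha)-o(h)}.$$
Stirling's formula now bounds the exponent of $\Pr\{\dim V\ge n\}$ from below by
$$\ln(z-1+Q)+\gamma\alpha+\beta-\mu-\mu\ln\frac\gamma\mu-\nu\ln Q=\Lambda(Q)-\nu\ln Q.$$
If $\dim V\ge n\ge1$, then decoding fails with probability at least $q^{-1}\min\{1,q^{n-(h-k)}\}$. With $\sigma=1-r>\nu_0$, it follows that
$$\liminf\frac1h\ln\bar{\mathsf P}_{\mathsf F}^\circ\ge\Lambda(Q)-\nu\ln Q-[\sigma-\nu]_+\ln q\qquad\text{whenever }\nu=\nu(Q)>\nu_0.\tag{10}$$

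Let $Q^*$ minimize $\Lambda(Q)-\sigma\ln Q$. There are three cases.

1. If $Q^*<q$, then $\nu(Q^*)\ge\sigma$, with equality unless $Q^*=1$. So (10) at $Q^*$ is the required bound.
2. If $Q^*=q$ and $\nu(q)>\nu_0$, then $\nu(q)\le\sigma$, and (10) at $q$ is the required bound.
3. Let $Q^*=q$ and $\nu(q)\le\nu_0$. Suppose that $\nu$ exceeds $\nu_0$ somewhere on $[1,q]$. Then it attains some $\nu_1\in(\nu_0,\sigma)$, and we take the largest $Q$ at which it does. We have $\Lambda(q)\le\Lambda(Q)+\nu_1\ln(q/Q)$, so (10) at $Q$ suffices. If instead $\nu\le\nu_0$ throughout, then $\Lambda(q)\le\nu_0\ln q$ because $\Lambda(1)=0$. It is then enough that $\dim V\ge\max\{1,h-m\}$ with probability bounded away from zero. This holds because the first coordinate is unused with probability $\Omega(1-1/h)^m$. ∎

**Example 1.** Since $\nu(1)=e^{-\mu a_x}-\mu\kappa_x$, the exponent $E$ is positive as soon as
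$$\max_x\{e^{-\mu a_x}-\mu\kappa_x\}<1-r.\tag{11}$$
Assume $\bar\Omega>1$ and let $\mu\to\infty$. We have $\kappa_x\ge c(1-x)^2$ for some $c>0$, so the maximand is positive only when $1-x$ is exponentially small in $\mu$. The maximum is therefore $(1+o(1))e^{-\mu\bar\Omega}$. As $r\to1$, condition (11) holds once
$$\mu>\frac1{\bar\Omega}\ln\frac1{1-r}+o(1).$$
On the other hand, the ensemble average of $U_l$ at $l/h=(q-1)e^{-\mu\bar\Omega}$ has exponent $(1+o(1))(q-1)e^{-\mu\bar\Omega}-(1-r)\ln q$. So (1) diverges exponentially until $\mu$ is larger by
$$\frac1{\bar\Omega}\ln\frac{q-1}{\ln q}-o(1).$$
For the standard R10 degree distribution, $\bar\Omega=4.63$. The limiting gap in relative overhead is then about $0.079$ for $q=2$ and $0.83$ for $q=256$.

## 5 ML Decoding Threshold

In [14] the typical rank of sparse random matrices was determined. That formula involves the same function $\kappa_x$, and for linear random outer codes it also leads to (11). In this section the outer code need not belong to any ensemble.

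Erase each coordinate independently with probability $\varepsilon$. Let $hS_h(\varepsilon)$ be the expected dimension of the subcode supported on the erased set.

**Theorem 5.** *Consider outer codes with $k/h\to r>0$, minimum distance at least $\theta h$, and $S_h\to S$ pointwise. If $q=2$, assume that $\Omega$ has an odd degree. Define*
$$\mu^*=\inf\big\{\mu>0:\ S(e^{-\mu a_x})\le\mu\kappa_x\ \text{ for all }x\in[0,1]\big\},$$
*and let $m/h\to\mu$. If $\mu>\mu^*$, then $\mathsf P_{\mathsf F}$ tends to zero exponentially. If $\mu<\mu^*$, then $1-\mathsf P_{\mathsf F}$ tends to zero exponentially.*

*Proof.* Each $S_h$ is nondecreasing and 1-Lipschitz, so the convergence is uniform. The condition at $x=0$, together with $S(\varepsilon)\ge r-1+\varepsilon$, gives $\mu^*\ge r$.

For every fixed $\eta>0$, two facts hold outside an event of exponentially small probability. By the bounded differences inequality, the dimension of the subcode supported on the erased set is within $\eta h$ of its mean. Also, the two coupled sampling models differ in fewer than $\eta h$ vectors, so their values of $\dim K$ differ by less than $\eta h$.

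Let $\mu<\mu_1<\mu^*$. Choose $x$ and $\eta>0$ with $S(e^{-\mu_1a_x})>\mu_1\kappa_x+4\eta$. Apply Lemma 6 with $\varphi(w)=e^{\mu_1h(w-1)}$ and $n=\lceil\eta h\rceil$. Its right side is the probability that the dimension left by erasure probability $e^{-\mu_1a_x}$ exceeds an independent Poisson$(\mu_1h\kappa_x)$ variable by at least $n$. This tends to one exponentially. Its left side is the probability that $\dim K\ge n$ after a Poisson$(\mu_1h)$ number of symbols. That number exceeds $m$ except with exponentially small probability. The coupling now gives the second claim.

Next let $\mu^*<\mu_1<\mu_2<\mu$ and $m_2=\lfloor\mu_2h\rfloor$. We bound $W(m_2)$ for the parameters $(a_x,\kappa_x)$ by splitting the Poisson checks into two groups, corresponding to $\lambda=\mu_1h$ and $\lambda=m_2-\mu_1h$.

Except with exponentially small probability, the checks from $\mathsf P$ in the first group leave dimension at most $(\mu_1\kappa_x+\eta)h$, and this group has at least $(\mu_1\kappa_x-\eta)h$ checks from $\mathsf D$. On that event it leaves at most $q^{2\eta h}$ nonzero words on average. Since $a_x+\kappa_x\ge1$, each of them survives the second group with probability at most $\exp(-(m_2-\mu_1h)\min\{\theta,1/2\})$. For small $\eta$, it follows that $W(m_2)$ is exponentially small, uniformly in $x$.

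By Lemma 5, (7) and (3), the replacement model has $\dim K<t$ after $m_2$ symbols, except with exponentially small probability. By the coupling, the original model then has $\dim K\le\eta h$, for any fixed $\eta>0$. The assumption on $\Omega$ ensures that $\pi_l\le1-c$ for all $l\ge\theta h$, with some fixed $c>0$. Hence the remaining symbols leave a nonzero survivor with probability at most $q^{\eta h}(1-c)^{m-m_2}$. This is exponentially small for small $\eta$. ∎

## 6 Conclusion

The failure probability of every binary Raptor code with linearly related parameters has been determined up to a polynomial factor. The exact error exponent for linear random outer codes and the exact threshold for outer codes with linear distance have been obtained over every finite field. The finite length bounds require more information about the outer code than its weight enumerator, and their constants have not been optimized.

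One case remains open. If $q>2$ and $\Omega$ is positive somewhere on $[-1/(q-1),0]$, Theorem 2 retains the union bound for heavy words, and we have not shown that this term is tight. Theorems 4 and 5 are unaffected.

## Appendix: Omitted Proofs

### Proof of Lemma 2

After $k-t$ symbols the surviving subcode has dimension at least $t$, so it contains a nonzero light word. In the replacement model this word passes each further symbol with probability at least $1/q$. Thus $\mathsf P_{\mathsf L}^\circ\ge q^{k-m-t}$, which is the first claim.

In either model, separate the words with $\pi_l\ge1/(2q)$ from the others, and use the union bound for the latter. Showing the number of symbols as an argument, we obtain
$$\mathsf P_{\mathsf F}(m-i)\le(2q)^i\big(\mathsf P_{\mathsf F}(m)+q^k(2q)^{-m}\big).$$
Suppose that one model fails and that the coupled vectors differ exactly on a set $I$. Then the other model fails on the symbols outside $I$. This event is independent of the event that the vectors in $I$ differ. Summing over $I$,
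$$\mathsf P_{\mathsf F}^\circ\le(1+2qp)^m\big(\mathsf P_{\mathsf F}+2^{-m}q^{k-m}\big),$$
and the same holds with the models exchanged. The prefactor is bounded, and $2^{-m}q^{k-m}=o(\mathsf P_{\mathsf F}^\circ)$ by the first claim. ∎

### Proof of Theorem 3

We work in the replacement model and write $\mathsf R=\mathsf R^\circ$. Fix $l$ and $i$ with $Z_{l,i}\ne\emptyset$. Let $\mathsf P_i$ be the law of the sum of the $i$-th unit vector and a uniform unit vector. Define
$$\mathsf T=(1-a-\kappa)\mathsf I+a\mathsf P_i+\kappa\mathsf D,\qquad f_{l,i}(K)=|K\cap Z_{l,i}|\,1\{\dim K\le t\}.$$
By the definition of $c_d$, we have $f_{l,i}=\sum_Lc_{\dim L}|L\cap Z_{l,i}|e_L$. Therefore $D_{l,i}=\langle\varphi_m(\mathsf T)f_{l,i}\rangle$.

For $v\in Z_{l,i}$ we have $\mathsf T[v]=\frac12(1+\rho\,\Omega(\xi))=\mathsf R[v]$. Hence $(\mathsf T-\mathsf R)f_{l,i}$ vanishes unless $\dim K=t+1$, where its absolute value is at most $Ch$.

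Let $\mathcal C_i=\{v\in\mathcal C:v_i=0\}$, which has dimension $k-1$. If $\dim K=t+1$, then $\dim(K\cap\mathcal C_i)\ge t$. Moreover, $e_L(K\cap\mathcal C_i)=e_L(K)$ for $L\subseteq\mathcal C_i$. By (4) and Lemma 3,
$$|D_{l,i}-\mathbb Ef_{l,i}(K)|\le Chm\max_s\big(\varphi_{m-1}(\mathsf T_s)F_t\big)(\mathcal C_i).$$

For $v\in\mathcal C_i$ we have $\mathsf T[v]=\frac12\big(1+\rho\,\ell_\xi(x_{|v|})\big)\le\max\{\mathsf R[v],1/2\}$. So Lemma 4 applies to $\mathcal C_i$ and $\mathsf T_s$, with $m-1$ symbols and $\Delta\le2^{k-m}$. If the dimension is at least $t$ after $m-1$ symbols, then a light word is present, and it passes the last symbol with probability at least $1/2$. The maximum over $s$ is thus at most $2\mathsf P_{\mathsf L}^\circ+2^{k-m}$. By Lemma 2,
$$|D_{l,i}-\mathbb Ef_{l,i}(K)|\le Ch^3\,\mathsf P_{\mathsf L}^\circ.\tag{12}$$
Since $f_{l,i}\le2^tF_1$, this gives $D_{l,i}\le Ch^3\mathsf P_{\mathsf F}^\circ$. With Theorem 2 and Lemma 2, the lower bound follows.

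For the upper bound, suppose that decoding fails and no nonzero light word survives. Then $\dim K<t$, and $K$ contains a word of some heavy weight $l$. The weights with $\Omega(x_l)\le0$ contribute at most $2^{k-m}$ in total. For any other such $l$, we have $f_{l,i}(K)\ge1$ for more than half of the coordinates $i$. By (12),
$$\mathsf P_{\mathsf F}^\circ\le\mathsf P_{\mathsf L}^\circ+2^{k-m}+2h\big(M+Ch^3\mathsf P_{\mathsf L}^\circ\big).$$
Finally, (3) and (8) give $\mathsf P_{\mathsf L}^\circ\le Ch^3B^*$, and Lemma 2 completes the proof. ∎
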